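\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp rates for the continuum limit of nondominated sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nondominated sorting of $n$ random points in $[0,1]^d$ converges to the solution of a Hamilton--Jacobi equation. For positive densities of class $C^\alpha$, $0<\alpha\le2$, we prove a uniform rate of convergence on the whole cube. Its exponent is an explicit function of $\alpha$ and of the fluctuation exponent $\chi_d$ of the longest chain among uniform points, and it is optimal whenever $\chi_d>0$. In the plane the rate is $(\log n/\sqrt n)^{\alpha/(1+\alpha)}$, which for $\alpha=2$ is sharp including the logarithm. We also prove that $\chi_d<1/2$ in every dimension. For $C^2$ densities the error is therefore $O(n^{-1/(2d)-\eps})$ for some $\eps>0$.
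\end{abstract}
\maketitle

\section{Introduction}

Nondominated sorting ranks a finite subset of $\R^d$ by peeling it into layers, and is a basic tool of multiobjective optimization \cite{Deb}. Write $x\le y$ if $x_i\le y_i$ for every $i$. The minimal points form the first \emph{Pareto front}, the minimal points among the rest form the second, and so on. The index of the front containing $x$, its \emph{Pareto depth}, is the length of the longest chain that ends at $x$.

Calder, Esedo\=glu and Hero \cite{CEH} showed that for $n$ independent points with density $\rho$, the suitably scaled depth $u_n$ converges uniformly to the nondecreasing viscosity solution of
\begin{equation}\label{eq:pde}
u_{x_1}\cdots u_{x_d}=\rho\ \text{ in }\R^d_+,\qquad u=0\ \text{ on }\partial\R^d_+ .
\end{equation}
The underlying variational problem goes back, in the plane, to Deuschel and Zeitouni \cite{DZ}. Rates were obtained by Cook and Calder \cite{CC} with viscosity methods. On a domain whose corner has been rounded off, they bound $u_n-u$ by $n^{-1/(4d)}$ for Lipschitz $\rho$, and $u-u_n$ by $n^{-1/(3d)}$ for $\rho\in C^2$, up to logarithms. On the full cube their bounds are $n^{-1/(2d^3+d^2+5d+1)}$ and $n^{-1/(2d^3-d^2+3d+1)}$. We know of no later improvement for general densities.

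In this paper we prove two-sided estimates in which the corner costs nothing. In the plane, the exponents $1/31$ and $1/19$ on the full square become $1/4$ and $1/3$, and both are optimal. In dimension $d$ we obtain exponents strictly larger than $2/(5d)$ for Lipschitz densities and strictly larger than $1/(2d)$ for $C^2$ densities.

For $d\ge3$ the last statement appears to be new even for constant $\rho$. The longest chain in a cube of side $t$ at unit intensity was known to lie within $t^{1/2}$ of its first-order asymptotics, up to logarithms, by work of Bollob\'as and Brightwell \cite{BB} and Talagrand \cite{Tal}. In the plane, Baik, Deift and Johansson \cite{BDJ} found the true order $t^{1/3}$. We obtain $t^{1/2-\eps}$ in every dimension.

Power savings of this kind were recently proved for rotationally invariant first-passage percolation, by Basu, Sidoravicius and Sly \cite{BSS} in the plane and by Armstrong and Bou-Rabee \cite{AB} in all dimensions. Those theorems concern metrics with a density bounded above and below, and do not cover chains. Our Section \ref{sec:chain} adapts the scheme of \cite{AB}: an induction on exponential moments, finite labels on blocks, the averaging device of Benjamini, Kalai and Schramm \cite{BKS}, the inequality of Bena\"im and Rossignol \cite{BR}, and a bound on the mean in the spirit of Alexander \cite{Al}. Volume-preserving dilations of the axes take the place of rotations. The additional work comes from the order constraint and from the degeneracy of directions close to a coordinate hyperplane. Our lower bounds use ideas of Auffinger, Damron and Hanson \cite{ADH}, and the cost of confining a chain to a strip, which Dey, Joseph and Peled \cite{DJP} determined in the plane.

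\section{Main results}

Let $d\ge2$, let $\one=(1,\dots,1)$, and put
\[
\bar v=\frac1d\sum_iv_i,\qquad v^\perp=v-\bar v\one,\qquad g(v)=(v_1\cdots v_d)^{1/d}\quad(v\ge0).
\]
We write $(x,y]=\prod_i(x_i,y_i]$, and $\ell(A)$ for the length of the longest chain in a finite set $A$. For a Poisson process $\Pi$ of unit intensity on $\R^d$, set
\[
L(x,y)=\ell(\Pi\cap(x,y]),\qquad c_d=\lim_{t\to\infty}\frac{\E L(0,t\one)}t,\qquad X(x,y)=L(x,y)-c_d\,g(y-x).
\]
Let $X(t)=X(0,t\one)$ and $D(t)=-\E X(t)$. By superadditivity $D\ge0$. By dilation of the axes, $X(x,y)$ has the law of $X(g(y-x))$. With the norm $\|Y\|=\inf\{q>0:\E e^{|Y|/q}\le2\}$, define the \emph{fluctuation exponent}
\[
\chi_d=\inf\{\chi\ge0:\|X(t)\|=O(t^\chi)\text{ as }t\to\infty\}.
\]
It is known that $\chi_2=1/3$; see Section \ref{sec:known}.

Let $0<\alpha\le2$. We write $C^\alpha$ for $C^{0,\alpha}$ if $\alpha\le1$ and for $C^{1,\alpha-1}$ if $\alpha>1$. Let $\rho\in C^\alpha([0,1]^d)$ be strictly positive, let $\Pi_{n\rho}$ be a Poisson process of intensity $n\rho$ on the cube, and put $N=n^{1/d}$. As in \cite{CC}, for $0\le R<1$ let $\Omega_R=\{x\in[0,1]^d:g(x)>R\}$ and
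\[
u_n^R(x)=\frac d{c_dN}\,\ell(\Pi_{n\rho}\cap[0,x]\cap\Omega_R).
\]
Let $u^R$ be the nondecreasing viscosity solution of $u_{x_1}\cdots u_{x_d}=\rho$ in $\Omega_R$ that vanishes on $\{g=R\}$. The case $R=0$ is \eqref{eq:pde}, and there we omit the superscript. Finally, set
\[
\mathcal E_n=\sup_{0\le R<1}\ \sup_{\Omega_R}|u_n^R-u^R|,\qquad
\theta(\alpha,\chi)=\Big(\frac1\alpha+\frac1{1-\chi}-\frac12\Big)^{-1}.
\]
Unless stated otherwise, the constants $C,c>0$ may depend on $d$, $\alpha$, $\rho$, and the exponents in the statement at hand, but not on $n$.

\begin{theorem}\label{thm:rate}
Let $k\ge1$ and $n\ge2$.
\begin{enumerate}
\item[(a)] For every $\theta<\theta(\alpha,\chi_d)$ we have $\p(\mathcal E_n>Cn^{-\theta/d})\le Cn^{-k}$.
\item[(b)] If $d=2$, then
\[
\p\Big(\mathcal E_n>C\Big(\frac{\log n}{\sqrt n}\Big)^{\alpha/(1+\alpha)}\Big)\le Cn^{-k}.
\]
\end{enumerate}
If $\int\rho=1$, the same bounds hold for $n$ independent points with density $\rho$.
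\end{theorem}

\begin{theorem}\label{thm:chi}
For every $d\ge2$ we have $\chi_d<1/2$.
\end{theorem}

Since $\theta(1,\frac12)=\frac25$ and $\theta(2,\frac12)=\frac12$, the two theorems give the following.

\begin{corollary}
There is $\eps=\eps(d)>0$ such that, with probability at least $1-Cn^{-k}$, we have $\mathcal E_n\le Cn^{-2/(5d)-\eps}$ if $\rho$ is Lipschitz, and $\mathcal E_n\le Cn^{-1/(2d)-\eps}$ if $\rho\in C^{1,1}$.
\end{corollary}

Our last result concerns optimality. Let $\rho_\alpha(x)=\exp(-|x^\perp|^\alpha)$ for $\alpha<2$, and let $\rho_2\equiv1$. Then $\rho_\alpha\in C^\alpha$.

\begin{theorem}\label{thm:sharp}
Let $\rho=\rho_\alpha$.
\begin{enumerate}
\item[(a)] If $\chi_d>0$ and $\theta>\theta(\alpha,\chi_d)$, then $\E[u(\one)-u_n(\one)]\ge n^{-\theta/d}$ for infinitely many $n$.
\item[(b)] If $d=2$ and $\alpha<2$, then $\E[u(\one)-u_n(\one)]\ge c\,n^{-\alpha/(2+2\alpha)}(\log n)^{-8/\alpha}$ for all large $n$.
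\item[(c)] If $d=2$ and $\alpha=2$, then $\sup_{\Omega_0}|u_n-u|\ge c\,n^{-1/3}(\log n)^{2/3}$ with probability tending to one.
\end{enumerate}
\end{theorem}

In particular, the rate in the plane really does depend on the regularity of $\rho$. Two questions are left open. For $d\ge3$ we do not determine $\chi_d$ or show that it is positive. For $d=2$ and $\alpha<2$, our upper and lower bounds differ by a power of $\log n$.

\subsection{The variational formula}
For $x\le y$ in $[0,1]^d$, let
\[
\tau(x,y)=\sup_\gamma\int_0^1\rho(\gamma)^{1/d}g(\gamma')\,ds,\qquad
\tau_n(x,y)=\frac{\ell(\Pi_{n\rho}\cap(x,y])}{c_dN},
\]
where $\gamma$ ranges over nondecreasing piecewise $C^1$ curves from $x$ to $y$. We use the PDE only through the representation formula of \cite[Theorem 2]{CEH}, applied to the density $\rho1_{\Omega_R}$ as in \cite[Section 3]{CC}. Since $\Omega_R$ is an upper set of the cube, it reads
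\[
u^R(x)=d\,\sup\{\tau(y,x):y\in\Omega_R,\ y\le x\}.
\]
Almost surely $u_n^R$ is given by the same expression with $\tau_n$ in place of $\tau$. Hence
\begin{equation}\label{eq:twopoint}
\mathcal E_n\le d\,\sup_{x\le y}|\tau_n(x,y)-\tau(x,y)|.
\end{equation}

\subsection{Outline of Proof of Theorem \ref{thm:rate}}
An increasing change of each coordinate preserves chains. In any box with sides at most $h$, we find such a change onto the unit cube after which $\log\rho$ is constant up to an error $O(h^\alpha r^\alpha)$ at distance $r$ from the diagonal. This holds however thin the box is, which is why the boundary causes no loss.

A chain that reaches distance $r$ from the diagonal loses a fraction of order $r^2$ of its length. The variation of $\rho$ therefore contributes a relative error $\sup_r(Ch^\alpha r^\alpha-cr^2)$. This is of order $h^{2\alpha/(2-\alpha)}$ if $\alpha<2$, and it vanishes for small $h$ if $\alpha=2$. Randomness contributes a relative error of about $(Nh)^{\chi_d-1}$. Balancing the two gives $\theta(\alpha,\chi_d)$.

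\subsection{Outline of Paper}
Section \ref{sec:normal} constructs the coordinates, and Section \ref{sec:chain} proves Theorem \ref{thm:chi}. Section \ref{sec:lemmas} treats small boxes, Section \ref{sec:rates} proves Theorem \ref{thm:rate}, and Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

\section{Normal coordinates and estimates for the value function}\label{sec:normal}

On the simplex $\{v\ge0:\bar v=1\}$, the function $1-g$ vanishes only at $\one$, where its Hessian is positive definite. By homogeneity,
\begin{equation}\label{eq:curv}
c\,|v^\perp|^2/\bar v\le\bar v-g(v)\le C|v^\perp|^2/\bar v\qquad(v\ge0,\ v\ne0).
\end{equation}
In particular there is $c_0=c_0(d)>0$ with
\begin{equation}\label{eq:detour}
g(z)+g(\one-z)\le1-c_0|z^\perp|^2\qquad(z\in[0,1]^d).
\end{equation}
H\"older's inequality gives $\int g(\gamma')\le g(y-x)$ for a nondecreasing curve from $x$ to $y$. Such a curve thus collects at most $C\eps^{1/d}$ in a coordinate slab of width $\eps$. Consequently,
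\begin{equation}\label{eq:mod}
\text{moving the faces of $[x,y]$ by at most $\eps$ changes $\tau(x,y)$ by at most $C\eps^{1/d}$.}
\end{equation}

The next lemma is an analogue of Fermi coordinates along a geodesic.

\begin{lemma}\label{lem:normal}
Let $[x,y]\subset[0,1]^d$ have sides in $(0,h]$, where $h\le1$. There are a $C^1$ diffeomorphism $\Phi:[0,1]^d\to[x,y]$, acting by an increasing map on each coordinate, and a number $0<\mu\le Ch^d$, such that $\hat\rho=(\rho\circ\Phi)\det D\Phi$ satisfies
\[
|\log(\hat\rho(z)/\mu)|\le C_1h^\alpha|z^\perp|^\alpha .
\]
The constants do not depend on the box.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the coordinatewise affine map from $[0,1]^d$ onto $[x,y]$, and let $V=\log\rho\circ\mathcal A$. We take $\Phi=\mathcal A\circ\Psi$ with $\Psi(z)=(\phi_1(z_1),\dots,\phi_d(z_d))$, where $\phi_i(0)=0$, $\phi_i(1)=1$ and $c\le\phi_i'\le C$. Then $\hat\rho\le Ch^d$ and
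\[
\log\hat\rho(z)=\text{const}+V(\Psi(z))+\sum_i\log\phi_i'(z_i).
\]

Suppose that $\alpha\le1$, so that $|V(z)-V(z')|\le Ch^\alpha|z-z'|^\alpha$. Let every $\phi_i$ be the inverse $\phi$ of the normalized primitive of $s\mapsto e^{V(s\one)/d}$. Then $\log\phi'=\text{const}-V(\phi\one)/d$, so
\[
\log\hat\rho(z)=\text{const}+\frac1d\sum_i\big[V(\Psi(z))-V(\Psi(z_i\one))\big].
\]
The claim follows because $|z-z_i\one|\le C|z^\perp|$.

Suppose that $\alpha>1$. Now $K:=\sup|\nabla V|\le C$ and $|\nabla V(z)-\nabla V(z')|\le Ch^\alpha|z-z'|^{\alpha-1}$. Consider the closed convex set of $C^1$ curves $\phi$ from $0$ to $\one$ with $0\le\phi_i'\le e^{2K}$. Map $\phi$ to the curve $\psi$ from $0$ to $\one$ for which $\psi_i'(s)$ is proportional to
\[
\exp\Big(-\int_0^s\partial_iV(\phi)\,\phi_i'\Big).
\]
The integral is at most $K$ in absolute value, so $e^{-2K}\le\psi_i'\le e^{2K}$. The map is continuous and its image is bounded in $C^2$. Schauder's theorem gives a fixed point, which satisfies $\phi_i''=-\partial_iV(\phi)(\phi_i')^2$. For this choice,
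\[
\partial_i\log\hat\rho(z)=\phi_i'(z_i)\big[\partial_iV(\Psi(z))-\partial_iV(\Psi(z_i\one))\big]=O(h^\alpha|z^\perp|^{\alpha-1}).
\]
Hence $\hat\rho$ equals a constant $\mu$ on the diagonal. Integrating from $\bar z\one$ to $z$ completes the proof.
\end{proof}

Define
\[
\beta(h)=\sup_{r\ge0}\big(C_1h^\alpha r^\alpha-c_0r^2/4\big).
\]
If $\alpha<2$, then $\beta(h)=Ch^{2\alpha/(2-\alpha)}$. Fix $h_0\in(0,1]$ so small that for $h\le h_0$ we have $C_1h^\alpha\le1$ and $\beta(h)\le1$, and also $\beta(h)=0$ if $\alpha=2$.

\begin{lemma}\label{lem:tau}
In the setting of Lemma \ref{lem:normal}, $\mu^{1/d}\le\tau(x,y)\le\mu^{1/d}e^{\beta(h)}$.
\end{lemma}

\begin{proof}
After the change of variables, $\tau(x,y)$ is the value from $0$ to $\one$ for the density $\hat\rho$. The diagonal gives the lower bound. Suppose that the largest value of $|z^\perp|$ on a curve is $r$. Splitting the curve at a point where this value is attained and using \eqref{eq:detour}, we see that it collects at most $\mu^{1/d}\exp(C_1h^\alpha r^\alpha)(1-c_0r^2)$.
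\end{proof}

\section{Rates of convergence for the longest chain problem}\label{sec:chain}

\subsection{Known estimates}\label{sec:known}
Bollob\'as and Brightwell \cite{BB} proved that $D(t)\le Ct^{1/2}\log^{3/2}t$ for large $t$. The variable $L=L(0,t\one)$ satisfies
\begin{equation}\label{eq:blm}
\log\E e^{\lambda(L-\E L)}\le(e^\lambda-\lambda-1)\,\E L\qquad(\lambda\in\R).
\end{equation}
This is the inequality of \cite{BLM} for configuration functions, passed to the Poisson limit. Together these give
\begin{equation}\label{eq:apriori}
\|X(t)\|\le C_2(t\vee1)^{3/5}.
\end{equation}

If $d=2$, then $c_2=2$ and $t^{-1/3}X(t)$ converges in law to the GUE Tracy--Widom distribution, which has negative mean and full support. Moreover,
\begin{equation}\label{eq:bdj}
\p(|X(t)|\ge\lambda t^{1/3})\le Ce^{-c\lambda^{3/2}}\qquad(t\ge1,\ 0\le\lambda\le t^{1/3}).
\end{equation}
See \cite[Lemma 7.1]{BDJ} and \cite[(1.3)--(1.5)]{Jo}. Using \eqref{eq:blm} for larger $\lambda$, we get
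\begin{equation}\label{eq:planar}
\|X(t)\|\le C(t\vee1)^{1/3},\qquad D(t)\ge ct^{1/3}\text{ for large }t\qquad(d=2).
\end{equation}

We also use \cite[Proposition 2.1]{BR}, in the form given in \cite[Proposition 1.3]{AB}. Let $F$ be a function of independent random variables, each taking finitely many values, and each value with probability at least $\pi$. If $\E_i$ averages over the $i$th variable, then
\begin{equation}\label{eq:br}
\Var F\,\log\frac{\Var F}{\sum_i(\E|F-\E_iF|)^2}\le\frac4\pi\sum_i\E(F-\E_iF)^2 .
\end{equation}

Finally, we record a \emph{rounding rule}. Suppose that $\bar y-\bar x\le S$ with $S\ge1$. Rounding the box $(x,y]$ inward or outward to the grid $S^{-d}\Z^d$ changes its volume, and hence $g$, by at most $C$. Since $L$ is monotone in the box, $|X(x,y)|$ exceeds the larger value of $|X|$ on the two rounded boxes by at most $C$. Here $X=0$ on an empty box.

\subsection{Estimates in one slab}
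Let $\chi\in(0,1/2]$. For the rest of this section, constants depend only on $d$ and on a positive lower bound for $\chi$, and $t$ is larger than such a constant. Call $(t,q)$ \emph{admissible} if $q\le t^{3/4}$ and
\begin{equation}\label{eq:adm}
\|X(s)\|\le q\Big(\frac{s\vee1}t\Big)^\chi\qquad(0\le s\le4t).
\end{equation}
Taking $s=1$ shows that $q\ge ct^\chi$.

Given an admissible pair, identify $\one^\perp$ with $\R^{d-1}$ and write $(s,\xi)$ for the point $st\one+\sqrt{tq}\,\xi$. We call $s$ its time and $\xi$ its position. If $y-x=(s,\xi)$, the pair $(x,y)$ has \emph{duration} $s$ and \emph{slope} $\xi/s$. For $x\le y$ put
\[
\cX=X/q,\qquad\cP(x,y)=c_d\big(\bar y-\bar x-g(y-x)\big)/q,\qquad\cL=\cX-\cP .
\]
The function $\cL$ is superadditive. It is additive along a \emph{geodesic}, by which we mean the polygonal line from $x$ to $y$ through a longest chain. By \eqref{eq:curv}, $\cP(x,y)$ is comparable to $|\xi|^2/s$.

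Let $\kappa=\sqrt{q/t}\le t^{-1/8}$. A pair of positive duration with slope $|\zeta|\le1/(2\kappa)$ is automatically ordered. For such pairs $\cP=s\,p(\zeta)$, where $p(\zeta)=c_d\kappa^{-2}(1-g(\one+\kappa\zeta))$ satisfies $|\nabla p(\zeta)|\le C|\zeta|$ and $|D^2p|\le C$. Suppose that $x_0,\dots,x_j$ is a path of total duration $s$ whose steps all have slope $\zeta+O(1)$, where $|\zeta|\le1/(4\kappa)$. Expand $p$ about the slope of $(x_0,x_j)$. The linear terms cancel, and superadditivity gives
\begin{equation}\label{eq:path}
\cX(x_0,x_j)\ge\sum_i\cX(x_{i-1},x_i)-Cs.
\end{equation}

\begin{lemma}\label{lem:unif}
Let $(t,q)$ be admissible and let $s_*=t^{-1/32}$. There is a random variable $W\ge1$ with $\|W\|\le C$, determined by the points with times in $(0,1]$, such that
\[
|\cX(x,y)|\le C\big(W+\log(1+|\xi_1|+|\xi_2|)\big)\big((s_2-s_1)\vee s_*\big)^{\chi/2}
\]
for all $x=(s_1,\xi_1)\le y=(s_2,\xi_2)$ with $0\le s_1\le s_2\le1$.
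\end{lemma}

\begin{proof}
For $A\ge1$, let $\Xi_A$ be the supremum of $|\cX(x,y)|/((s_2-s_1)\vee s_*)^{\chi/2}$ over such pairs with $|\xi_1|,|\xi_2|\le A$. Call a variable $Y\ge0$ \emph{tame} if $\E e^{Y/C}\le(2A)^C$. It suffices to show that $\Xi_A$ is tame, since we may then take $W=1\vee\sup_{j\ge0}(\Xi_{2^j}-C'(j+1))$ with $C'$ large.

All points used below lie in a cylinder $\mathcal C=[-1,2]\times\{|\xi|\le CA\}$. The rounding rule, \eqref{eq:adm} and a union bound give $M_*\ge1$ with $\E e^{M_*}\le(2At)^C$ such that
\begin{equation}\label{eq:crude}
|\cX(x,y)|\le C(s\vee t^{-1})^\chi M_*
\end{equation}
for all ordered pairs in $\mathcal C$ of duration $s\le2$. If $A\ge t^{1/32}$, then $M_*$ is tame and we are done. So assume that $A<t^{1/32}$. By Jensen's inequality $s_*^{\chi/2}M_*$ is tame, which takes care of durations at most $s_*$. The remaining pairs have slopes $O(t^{1/16})$, so \eqref{eq:path} is available for them.

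For dyadic $r\in[s_*/8,1]$, let $G_r=\frac r4\Z\times r\Z^{d-1}$. Let $M_r$ be the maximum of $|\cX|/(16r)^\chi$ over ordered pairs in $G_r\cap\mathcal C$ of duration at most $\min(16r,2)$. Then $\E e^{M_r}\le(2A/r)^C$. By H\"older's inequality,
\[
\Theta=1+s_*^{\chi/2}M_*+\sum_rr^{\chi/2}M_r
\]
is tame.

Let $(x,y)$ have duration $s\ge s_*$ and slope $\zeta$, and let $r_0$ be dyadic with $4r_0\le s<8r_0$. For dyadic $r\in[s_*/8,r_0]$, choose $x_r,y_r\in G_r$ as follows. Their times lie between $r$ and $5r/4$ after $x$ and before $y$ respectively, and their positions are within $Cr$ of the segment from $x$ to $y$ at those times. Consider the path
\[
x,\ \dots,\ x_{r_0/2},\ x_{r_0},\ y_{r_0},\ y_{r_0/2},\ \dots,\ y .
\]
All its steps have slope $\zeta+O(1)$. The first and last have duration at most $s_*$ and are bounded by \eqref{eq:crude}. Each other step is counted in some $M_r$ with $r\le r_0$, and each $r$ is used at most twice. So \eqref{eq:path} gives $\cX(x,y)\ge-Cs^{\chi/2}\Theta$.

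For the upper bound we step back from the endpoints, as in \cite{BSS14}. Extend the segment in both directions by a time in $[r_0,5r_0/4]$, and round the new endpoints to $x^-,y^+\in G_{r_0}$ as before. By \eqref{eq:path},
\[
\cX(x,y)\le\cX(x^-,y^+)-\cX(x^-,x)-\cX(y,y^+)+Cs .
\]
The first term is controlled by $M_{r_0}$. The next two are controlled by the lower bound just proved, or by \eqref{eq:crude}. Hence $\Xi_A\le C\Theta$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $x=(0,\xi)\le y=(1,\xi')$, where $|\xi|,|\xi'|\le A$ and $A\ge1$.
\begin{enumerate}
\item[(a)] The positions on any geodesic from $x$ to $y$ lie within $C(A+W)$ of the origin, and can be covered by $C(A+W)$ unit balls.
\item[(b)] Suppose that $W\le A$, $\delta\in(0,1)$ and $t\ge t_0(A,\delta)$. Then moving $\xi$ and $\xi'$ by at most $\delta$ changes $\cL(x,y)$ and $\cX(x,y)$ by at most $CA\delta^{\chi/2}$.
\end{enumerate}
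\end{lemma}

\begin{proof}
If the geodesic is cut into pieces, additivity gives
\begin{equation}\label{eq:add}
\sum_{\text{pieces}}\cP=\cP(x,y)-\cX(x,y)+\sum_{\text{pieces}}\cX .
\end{equation}
For (a), cut it whenever its position first reaches distance $1$ from the previous cut, starting from $x$. Suppose that this produces $j$ complete pieces. Their durations $s_i$ sum to at most $1$, so
\[
cj^2\le c\sum_is_i^{-1}\le CA^2+C(j+2)\big(W+\log(1+A+j)\big).
\]
Hence $j\le C(A+W)$.

For (b), let $z=(\delta,\xi'')$ be the point of the geodesic at time $\delta$. By (a) and \eqref{eq:add}, $|\xi''-\xi|^2\le CA^2\delta$. If $\tilde x$ is the displaced starting point, the slopes of $(x,z)$ and $(\tilde x,z)$ are $O(A\delta^{-1/2})$ and differ by at most $1$. The two values of $\cP$ therefore differ by at most $CA\delta^{1/2}$. Both values of $|\cX|$ are at most $CA\delta^{\chi/2}$ by Lemma \ref{lem:unif}. Thus
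\[
\cL(\tilde x,y)\ge\cL(\tilde x,z)+\cL(z,y)\ge\cL(x,y)-CA\delta^{\chi/2}.
\]
Exchange the roles of $x$ and $\tilde x$, and treat $y$ in the same way. Finally, $\cP(x,y)$ changes by at most $CA\delta$.
\end{proof}

\subsection{Geodesics across many slabs}
The next lemma is a version of the bound for greedy lattice animals \cite{CGGK}; compare \cite[Lemma 2.4]{AB}.

\begin{lemma}\label{lem:greedy}
Let $(V_k(a))_{a\in\Z^{d-1}}$, $1\le k\le m$, be independent families of nonnegative variables, all with $L^{4d}$ norm at most $v$. Let $a_1,\dots,a_m$ be any random sequence in $\Z^{d-1}$ with $a_1$ deterministic, and let $\mathrm{Len}=m+\sum_{k\ge2}|a_k-a_{k-1}|$. Then
\[
\E\sum_kV_k(a_k)\le Cv\,\E\,\mathrm{Len}.
\]
\end{lemma}

\begin{proof}
Suppose first that the $V_k(a)$ are indicators of events of probability at most $\pi$, and put $\lambda=\pi^{1/(2d)}$. With $k_0=0$ and $b_0=a_1$, let
\[
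Z=\sum_{j\ge1}\ \sum_{\substack{0<k_1<\dots<k_j\le m\\ b_1,\dots,b_j\in\Z^{d-1}}}\ \prod_{i=1}^jV_{k_i}(b_i)\,e^{1-\lambda(k_i-k_{i-1}+|b_i-b_{i-1}|)} .
\]
For small $\pi$, independence gives $\E Z\le\sum_{j\ge1}(C\pi\lambda^{-d})^j\le C\pi^{1/2}$. Keeping only the term that lists the sites $(k,a_k)$ with $V_k(a_k)=1$, we get $\exp(\sum_kV_k(a_k)-\lambda\,\mathrm{Len})\le1+Z$. Hence
\[
\E\sum_kV_k(a_k)\le C\pi^{1/(2d)}\,\E\,\mathrm{Len}.
\]
This is trivial if $\pi$ is not small. In general, apply it to the indicators of $\{V_k(a)>r\}$ with $\pi=\min(1,(v/r)^{4d})$, and integrate over $r>0$.
\end{proof}

For $z\in\Z^{d-1}$, let $\gamma_z$ be the geodesic from $(0,z)$ to $(m,z)$ through the lexicographically first longest chain. We use the following notation.
\begin{itemize}
\item $x_k$ is the point of $\gamma_z$ at time $k$.
\item $a_k$ is the coordinatewise integer part of the position of $x_{k-1}$.
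\item $J_k$ is $1$ plus the distance between the positions of $x_{k-1}$ and $x_k$.
\item $W_k(a)$ is the variable $W$ for the slab of times $(k-1,k]$, recentered at $a$.
\end{itemize}
For an array $V_k(a)$ we abbreviate $V_k=V_k(a_k)$, and we put $\av Y=\frac1m\sum_k\E Y_k$. Note that $\av\cdot$ is an expectation on a probability space. Lemma \ref{lem:unif} gives
\begin{equation}\label{eq:step}
|\cX(x_{k-1},x_k)|\le C(W_k+\log J_k),\qquad\cL(x_{k-1},x_k)\le CW_k-cJ_k^2 .
\end{equation}

\begin{lemma}\label{lem:many}
Let $(t,q)$ be admissible and let $m\ge1$.
\begin{enumerate}
\item[(a)] We have $\av{J^2}\le C$, and $\av V\le Cv$ for every array as in Lemma \ref{lem:greedy}. In particular $\av{W^r}\le C(r)$ for every $r\ge1$.
\item[(b)] We have $\E\exp(|X(mt)|/(Cq))\le C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By superadditivity, $X(mt)$ is bounded below by a sum of $m$ independent copies of $X(t)$. This gives the bound on the negative part in (b), and also $\E X(mt)\ge-mq$. Since $\mathrm{Len}\le C\sum_kJ_k$, Lemma \ref{lem:greedy} and \eqref{eq:step} yield $-1\le C\av J-c\av{J^2}$. The $J_k$ are bounded, so (a) follows.

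For the positive part in (b), \eqref{eq:step} gives
\[
X(mt)/q\le\sup_b\sum_{k=1}^m\big(CW_k(b_k)-c|b_{k+1}-b_k|^2\big),
\]
where $b$ ranges over lattice sequences with $b_1=0$. Exponentiate a small multiple of this inequality, replace the supremum by a sum, and use the independence of the slabs.
\end{proof}

\begin{corollary}\label{cor:norm}
For every $\eta>0$ there is $\eta'>0$ such that the following holds for large $T$. Suppose that $Q\le T^{7/10}$, that $\|X(s)\|\le Q((s\vee1)/T)^\chi$ for $s\le T$, and that $\p(|X(T)|>\eta'Q)\le\eta'$. Then $\|X(T)\|\le\eta Q$.
\end{corollary}

\begin{proof}
For fixed $m\ge4$ and large $T$, the pair $(T/m,Qm^{-\chi})$ is admissible. If $m=m(\eta)$ is large, Lemma \ref{lem:many}(b) gives $\E e^{2|X(T)|/(\eta Q)}\le C^m$. By Cauchy--Schwarz,
\[
\E e^{|X(T)|/(\eta Q)}\le e^{\eta'/\eta}+(\eta'C^m)^{1/2},
\]
which is at most $2$ for small $\eta'$.
\end{proof}

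\subsection{The random and nonrandom errors}
In the rest of this section $\chi\in[2/5,1/2]$, so the constants $C$ depend only on $d$.

\begin{proposition}\label{prop:var}
For every $\eta>0$ there are $\chi\in[2/5,1/2)$ and $T_0$ such that every admissible pair $(T,Q)$ with $T\ge T_0$ and $Q\le T^{7/10}$ satisfies
\[
\p(|X(T)+D(T)|>\eta Q)\le\eta .
\]
\end{proposition}

\begin{proof}
We choose, in this order, a small $\delta>0$, a large integer $m$, an exponent $\chi<1/2$ with $m^{1-2\chi}\le2$, and a large $T_0$. We work in the coordinates of the admissible pair $(t,q)=(T/m,Qm^{-\chi})$.

Let $A=1/\delta$ and $B=\lceil\delta^{-2}\rceil$, and let $I$ be a multiple of $B$ in $[m^{2/3},2m^{2/3}]$. Let $f$ be the average of $f_z=\cL((0,z),(m,z))$ over $z\in\{0,\dots,I-1\}^{d-1}$. Then $q\,\E f=-D(T)$. In this proof $\av\cdot$ includes the average over $z$. A \emph{block} is a set $(k-1,k]\times(Bb+[0,B)^{d-1})$ with $1\le k\le m$ and $b\in\Z^{d-1}$. The variable $f$ depends on finitely many blocks.

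\emph{Step 1: labels.}
Choose a net $\delta'\Z^{d-1}$ of positions, with $1/\delta'$ an integer depending only on $\delta$. Take it so fine that, in Lemma \ref{lem:cross}(b) with $CA$ in place of $A$, moving both endpoints to the net costs at most $\delta$. For each pair of net points on the bottom and top faces of a block, compute $\cL$ using only the Poisson points in that block. Truncate the result to $[-CA^2,CA^2]$ and round it down to a multiple of $\delta$. The resulting list is the \emph{raw label} of the block. It takes at most $H=H(\delta)$ values.

Call a value \emph{rare} if its probability is less than $\pi=\delta^{4d}/H$. The \emph{label} is the raw label, with rare values replaced by a fixed most likely value. The labels are independent, and each value they take has probability at least $\pi$. Let $F=\E[f\mid\text{labels}]$.

\emph{Step 2: the variance given the labels.}
Let $\Pi'$ be a copy of $\Pi$ that is conditionally independent of $\Pi$ given the labels, and use primes for its quantities. Replacing slab $k$ of $\Pi$ by that of $\Pi'$ lowers $f_z$ by at most
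\[
\Delta_k=|(\cL-\cL')(x_{k-1},x_k)|\le C(W_k+W_k'+\log J_k).
\]
The Efron--Stein inequality over slabs, applied conditionally, and convexity give
\[
\E\Var(f\mid\text{labels})\le m\av{\Delta^2}.
\]
Call slab $k$ \emph{good} if all of the following hold:
\begin{itemize}
\item $J_k,W_k,W_k'\le A$;
\item $a_k$ is at distance at least $CA$ from the lateral boundary of its block;
\item neither of the two raw labels of that block is rare.
\end{itemize}
In a good slab the two raw labels agree. By Lemma \ref{lem:cross}(a), geodesics between the net points next to $x_{k-1}$ and $x_k$ stay in the block. By Lemma \ref{lem:unif} the truncation does not affect these pairs. Hence $\Delta_k\le3\delta$.

Each of the three conditions fails on a set of $\av\cdot$-measure at most $C\delta$. For the first and third, this follows from Lemma \ref{lem:many}(a), since the indicator that a raw label is rare has $L^{4d}$ norm at most $\delta$. For the second, the average over $z$ makes $a_k$ uniform modulo $B$. Since $\av{\Delta^4}\le C$, Cauchy--Schwarz gives
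\begin{equation}\label{eq:resid}
\E\Var(f\mid\text{labels})\le C\delta^{1/2}m .
\end{equation}

\emph{Step 3: the influence of a block.}
Let a superscript $(i)$ mean that block $i$ has been resampled independently of everything else. Put
\[
\tilde W_k(a)=1\vee\sup_i\big(W_k^{(i)}(a)-C\log(2+\dist(a,i))\big),
\]
where $i$ ranges over the blocks of slab $k$. For large $C$, a union bound gives $\|\tilde W_k(a)\|\le C'$. These families are independent for different $k$.

By Lemma \ref{lem:cross}(a), the number $\nu_k$ of blocks of slab $k$ met by $\gamma_z$ is at most $C(J_k+W_k)$, and all of them lie within this distance of $a_k$. Resampling a block that $\gamma_z$ misses cannot lower $f_z$. For a block $i$ of slab $k$ we therefore have
\[
(f_z-f_z^{(i)})_+\le Y_k\,1_{\{\gamma_z\text{ meets }i\}},\qquad Y_k=C(W_k+\tilde W_k+\log J_k).
\]
By Lemma \ref{lem:many}(a) and Young's inequality, $\av{\nu Y^2}+\av{(\nu Y)^{7/4}}\le C$, even for each fixed $z$. Since $f_z-f_z^{(i)}$ has a symmetric law, it follows that
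\[
\sum_i\E(f-f^{(i)})^2\le Cm,\qquad\sum_i\E|f-f^{(i)}|\le Cm,\qquad\E[\nu_kY_k]\le Cm^{4/7}.
\]
The construction is invariant in law under translations by $B\Z^{d-1}$. Hence the sum of $\E[Y_k1_{\{\gamma_z\text{ meets }i\}}]$ over all $z$ in one residue class modulo $B$ is at most $Cm^{4/7}$. This gives
\[
\E|f-f^{(i)}|\le C(B/I)^{d-1}m^{4/7}\le CBm^{-2/21}\quad\text{for every }i .
\]
Now $F-\E_iF=\E[f-f^{(i)}\mid\text{labels}]$. So Jensen's inequality and \eqref{eq:br} give
\[
\Var F\,\log\frac{\Var F}{CBm^{19/21}}\le\frac{Cm}\pi .
\]
For large $m$, either $\Var F\le m^{20/21}$ or $\Var F\le C(\delta)m/\log m$. Combining this with \eqref{eq:resid}, we obtain
\begin{equation}\label{eq:varf}
\Var(qf)\le C\delta^{1/2}mq^2\le2C\delta^{1/2}Q^2 .
\end{equation}

\emph{Step 4: removing the average.}
In the coordinates of $(T,Q)$, the shifts $z$ have size at most $CIm^{-(1+\chi)/2}\le Cm^{-1/30}$. Apply Lemma \ref{lem:cross}(b) to the pair $(T,Q)$. Outside an event of probability $C\delta$, it gives
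\[
|qf-X(T)|\le CAm^{-1/150}Q\le\delta Q .
\]
The proposition follows from this, \eqref{eq:varf} and Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{prop:mean}
For every $\eta>0$ there are $\eta'>0$ and $T_0$, independent of $\chi\in[2/5,1/2]$, with the following property. If $(T,Q)$ is admissible, $T\ge T_0$, and $\p(|X(T)+D(T)|>\eta'Q)\le\eta'$, then $D(T)\le\eta Q$.
\end{proposition}

\begin{proof}
Use the coordinates of $(T,Q)$, and let $A=1/\delta$ and the net be as in the previous proof. Let $x,y$ be net points on the two faces of slab $k$, with positions within $CA$ of a lattice point $a$. Then $g(y-x)=T-r$ with $0\le r\le CA^2Q$. So $X(x,y)$ has the law of
\[
X(T-r)\le X(T)-X((T-r)\one,T\one).
\]
The last term has norm at most $Q(CA^2T^{-1/4})^\chi$. Hence, if $\eta'\le\delta/2$ and $T$ is large,
\[
\p\big(\cX(x,y)>-D(T)/Q+\delta\big)\le2\eta' .
\]
Choose $\eta'$ so small that, with probability at least $1-\delta^{4d}$, this event occurs for none of the net pairs attached to $(k,a)$.

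Now consider the geodesic $\gamma_0$ across $m$ slabs. By Lemmas \ref{lem:cross}(b) and \ref{lem:many}(a), we have $\cX(x_{k-1},x_k)\le-D(T)/Q+2\delta$ outside a set of $\av\cdot$-measure $C\delta$. Also $\av{\cX^2}\le C$ by \eqref{eq:step}, and $0\le D(T)\le Q$. Therefore
\[
-\frac{D(mT)}{mQ}=\av\cL\le\av\cX\le-\frac{D(T)}Q+C\delta^{1/2}.
\]
The left side tends to $0$ as $m\to\infty$. It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
Corollary \ref{cor:norm} and Propositions \ref{prop:var} and \ref{prop:mean} combine to give the following statement. For every $\eta>0$ there are $\chi\in[2/5,1/2)$ and $T_0$ such that
\begin{equation}\label{eq:gain}
(T,Q)\text{ admissible},\quad T\ge T_0,\quad Q\le T^{7/10}\quad\Longrightarrow\quad\|X(T)\|\le\eta Q .
\end{equation}
By Lemma \ref{lem:many}(b), there is $C_3=C_3(d)\ge1$ with $\|X(32t)\|\le C_3q$ for every admissible $(t,q)$. Take $\eta=1/C_3$, fix the corresponding $\chi$, enlarge $T_0$ as needed, and put $K=C_2T_0^{3/5-\chi}$. Then $Ks^\chi\le Cs^{3/5}$ for $s\ge T_0/32$. This ensures the upper bounds on $q$ and $Q$ required below.

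By \eqref{eq:apriori}, the bound $\|X(s)\|\le K(s\vee1)^\chi$ holds for $s\le T_0$. Suppose that it holds for $s\le S$, where $S\ge T_0$. For $s\in[S,8S]$ the pair $(s/32,K(s/32)^\chi)$ is admissible, so $\|X(s)\|\le C_3Ks^\chi$. Hence $(T,C_3KT^\chi)$ is admissible for every $T\in[S,2S]$, and \eqref{eq:gain} gives $\|X(T)\|\le KT^\chi$. By induction the bound holds for all $s$.
\end{proof}

\section{Lemmas For Proving Convergence Rates}\label{sec:lemmas}

In this section and the next, fix $\chi\in(0,1/2]$ such that
\begin{equation}\label{eq:hyp}
\|X(t)\|\le C(t\vee1)^\chi\qquad(t\ge0).
\end{equation}
Put $\Lambda=\log n$, except that $\Lambda=(\log n)^{2/3}$ when $d=2$ and $\chi=1/3$. We assume that $n$ is large. An event is \emph{likely} if, for each $k$, its probability is at least $1-n^{-k}$ once the constants in its definition are large enough in terms of $k$.

\begin{lemma}\label{lem:boxes}
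It is likely that
\[
|X(x,y)|\le C(g(y-x)\vee1)^\chi\log n\qquad\text{for all $x\le y$ in $[-n,n]^d$.}
\]
Given $S\ge n^c$, it is also likely that $|X(x,y)|\le CS^\chi\Lambda$ for all such pairs with $g(y-x)\le S$.
\end{lemma}

\begin{proof}
By the rounding rule it suffices to consider $n^C$ boxes. The first claim follows from \eqref{eq:hyp} and a union bound. The second needs a further argument only when $d=2$ and $\chi=1/3$. In that case use the first claim if $g\le S^{1/2}$, and otherwise use \eqref{eq:bdj} with $\lambda=C(\log n)^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $n^c/N\le h\le h_0/2$, and let $\omega=(Nh)^\chi\Lambda$. It is likely that
\[
|\tau_n(x,y)-\tau(x,y)|\le C\big(h\beta(h)+\omega/N\big)
\]
for all $x\le y$ in $[0,1]^d$ with $y-x\le h\one$.
\end{lemma}

\begin{proof}
Both $\tau_n$ and $\tau$ are monotone in the box. By \eqref{eq:mod}, rounding the corners to $n^{-1}\Z^d$ changes $\tau$ by at most $C/N$. By a union bound it thus suffices to treat one fixed box with sides in $(0,2h]$.

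Apply Lemma \ref{lem:normal}, and put
\[
\eps=C_1(2h)^\alpha\le1,\qquad\beta=\beta(2h)\le C\beta(h),\qquad t=(n\mu)^{1/d}\le CNh .
\]
Pulling back by $\Phi$ gives a Poisson process $\hat\Pi$ of intensity $n\hat\rho$ on $[0,1]^d$ with the same chains. By Lemma \ref{lem:tau}, $|N\tau(x,y)-t|\le Ct\beta$. So it suffices to show that it is likely that
\begin{equation}\label{eq:goal}
|\ell(\hat\Pi)-c_dt|\le C(t\beta+\omega).
\end{equation}

Let $0<r\le\sqrt d$. We can couple $\hat\Pi$ with homogeneous processes $\Pi_r^\pm$ of intensities $t^de^{\pm\eps r^\alpha}$, so that $\Pi_r^-\subset\hat\Pi\subset\Pi_r^+$ inside the tube $\{|z^\perp|\le r\}$. By Lemma \ref{lem:boxes} and a dilation, it is likely that
\begin{equation}\label{eq:hom}
\big|\ell(\Pi_r^\pm\cap(a,b])-c_dt\,e^{\pm\eps r^\alpha/d}g(b-a)\big|\le C\omega\qquad(0\le a\le b\le\one).
\end{equation}

For the upper bound, use \eqref{eq:hom} for $r=2^{-j}\sqrt d$ with $0\le j\le j_0$, where $j_0=O(\log n)$ is the first index with $r^\alpha\le1/N$. A chain in the narrowest tube has length at most $c_dt+C\omega$. Any other chain lies in one of the tubes, of radius $r$ say, and contains a point $z$ with $|z^\perp|>r/2$. Split it at $z$. By \eqref{eq:hom} and \eqref{eq:detour}, its length is at most
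\[
c_dt\,e^{\eps r^\alpha}(1-c_0r^2/4)+C\omega\le c_dt\,e^\beta+C\omega .
\]

For the lower bound, let $C_4$ be a large constant. There is nothing to prove if $t\le C_4\omega$. Otherwise take $r^2=C_4\omega/t<1$. By \eqref{eq:hom} and \eqref{eq:detour}, a chain of $\Pi_r^-$ that leaves the tube is shorter than $\ell(\Pi_r^-)$ by at least $ctr^2-C\omega>0$. So every longest chain of $\Pi_r^-$ lies in the tube, and is a chain of $\hat\Pi$. Hence
\[
\ell(\hat\Pi)\ge c_dt(1-\eps r^\alpha)-C\omega\ge c_dt(1-\beta-c_0r^2/4)-C\omega .
\]
Since $tr^2=C_4\omega$, this proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of Convergence Rates}\label{sec:rates}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Work on the event of Lemma \ref{lem:local}. Given $x\le y$, divide $[\bar x,\bar y]$ into $j=\lceil d/h\rceil$ equal intervals with endpoints $s_0,\dots,s_j$. For both $F=\tau$ and $F=\tau_n$ we have
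\[
F(x,y)=\sup\Big\{\sum_{i=1}^jF(z_{i-1},z_i):x=z_0\le\dots\le z_j=y,\ \bar z_i=s_i\Big\}.
\]
Indeed, one inequality is superadditivity. For the other, cut a curve, or the polygonal line through a chain, at the levels $s_i$. Every box in this formula has sides at most $h$. By \eqref{eq:twopoint} it follows that
\[
\mathcal E_n\le C\big(\beta(h)+\sigma h^{\chi-1}\big),\qquad\sigma=N^{\chi-1}\Lambda .
\]
If $\alpha=2$, take $h=h_0/2$. If $\alpha<2$, put $\gamma=2\alpha/(2-\alpha)$ and take $h=\sigma^{1/(\gamma+1-\chi)}$. Then $h\to0$ and $Nh\ge n^c$. Since $1/\gamma=1/\alpha-1/2$, in both cases we obtain
\[
\mathcal E_n\le C\sigma^{\theta(\alpha,\chi)/(1-\chi)}=CN^{-\theta(\alpha,\chi)}\Lambda^{\theta(\alpha,\chi)/(1-\chi)} .
\]
Part (a) follows by taking $\chi$ slightly larger than $\chi_d$. For (b), take $\chi=1/3$, as \eqref{eq:planar} permits. Then $\theta(\alpha,\chi)=\alpha/(1+\alpha)$ and $\sigma=(\log n/\sqrt n)^{2/3}$.

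Finally, if $\int\rho=1$, then $n$ independent points have the law of $\Pi_{n\rho}$ conditioned to have exactly $n$ points. As in \cite{CC}, this conditioning multiplies probabilities by at most $C\sqrt n$, which is absorbed by increasing $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first show that the deficit of the mean is as large as the fluctuations. For related results under other hypotheses on the exponents, see \cite{ADH}.

\begin{lemma}\label{lem:deficit}
If $\chi_d>0$, then for each $\eps>0$ there are arbitrarily large $T$ with $D(T)\ge T^{\chi_d-\eps}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:chi} we may fix $0<\chi'<\chi_d<\chi''<1/2$. The function $\|X(s)\|/(s\vee1)^{\chi'}$ is locally bounded but unbounded. So there are arbitrarily large $T$ for which $Q=2\|X(T)\|$ satisfies $Q\ge T^{\chi'}$ and
\[
\|X(s)\|\le Q((s\vee1)/T)^{\chi'}\qquad(s\le T).
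\]
The conclusion of Corollary \ref{cor:norm} with $\eta=1/4$ is false for such $T$. Hence $\p(|X(T)|>cQ)>c$.

Let $m$ be a positive integer and $b=(mT)^{\chi''}$. For large $T$, both $Q$ and $\|X(mT)\|$ are at most $b$. By superadditivity and independence,
\[
\big(\E e^{X(T)/b}\big)^m\le\E e^{X(mT)/b}\le2 .
\]
Since $2^{1/m}\le1+1/m$ and $e^y\ge1+y+\frac13\min(y^2,1)$, we obtain
\[
\frac{D(T)}b\ge c\,\frac{Q^2}{b^2}-\frac1m .
\]
Take $m=\lceil T^a\rceil$ with $a=3(\chi''-\chi')/(1-2\chi'')$. Then $mQ^2/b^2\to\infty$, so
\[
D(T)\ge cQ^2/b\ge cT^{2\chi'-(1+a)\chi''}.
\]
The exponent tends to $\chi_d$ as $\chi'$ and $\chi''$ do.
\end{proof}

The density $\rho_\alpha$ confines chains to a tube around the diagonal. The next lemma shows that they then pay the deficit $D(T)$ once in every stretch of length $T$.

\begin{lemma}\label{lem:confine}
Let $\alpha<2$ and $\rho=\rho_\alpha$, and let $\chi\in(0,1/2]$ satisfy \eqref{eq:hyp}. Put
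\[
\lambda=N^{\theta(\alpha,\chi)/(1-\chi)},\qquad\omega=\lambda^\chi(\log n)^{4/\alpha}.
\]
There is a constant $C_5$ such that, for large $n$, the conditions $4\lambda\le T\le\sqrt{N\lambda}$ and $D(T)\ge C_5\omega$ imply
\[
\E[u(\one)-u_n(\one)]\ge cD(T)/T .
\]
\end{lemma}

\begin{proof}
Since $\rho\le1$ with equality on the diagonal, $u(\one)=d$. Dilate the cube by $N$, and let $L_n$ be the length of the longest chain in it. Then $u(\one)-u_n(\one)=d(c_dN-L_n)/(c_dN)$.

Put $\eta=\lambda^{\chi-1}\log^2n$ and $w=N\eta^{1/\alpha}$. The definition of $\theta$ gives $w^2=\lambda\omega$, and in particular $w=o(\lambda)$. Realize our process as a subset of $\Pi$, in such a way that its points outside the tube $\{|x^\perp|\le w\}$ belong to a homogeneous process $\Pi^-$ of intensity $e^{-\eta}$. Work on the event, of probability at least $1-2n^{-2}$, that the first bound of Lemma \ref{lem:boxes} holds for $\Pi$ and, after a dilation, for $\Pi^-$. By concavity,
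\begin{equation}\label{eq:absorb}
(s+\lambda)^\chi\log n\le\omega+\eta s/\log n\qquad(s\ge0).
\end{equation}
Consider a chain outside the tube on which $\bar x$ ranges over an interval of length $s$. It is a chain of $\Pi^-$, so its length is at most
\begin{equation}\label{eq:outside}
c_ds-c\eta s+C\omega .
\end{equation}

Let $T'=T-2\lambda$ and $m=\lfloor N/T'\rfloor$. For $0\le j<m$, put $a=(jT'-\lambda)\one$ and $b=a+T\one$. We claim that any chain of our process in the slab $jT'<\bar x\le(j+1)T'$ has length at most
\begin{equation}\label{eq:claim}
L(a,b)-2c_d\lambda+C\omega=c_dT'+X(a,b)+C\omega .
\end{equation}
If the chain avoids the tube, this follows from \eqref{eq:outside} with $s=T'$, together with the bound $X(a,b)\ge-CT^\chi\log n$ and \eqref{eq:absorb}.

Otherwise let $x$ and $y$ be its first and last points in the tube, and write $\bar x=jT'+s$. Then $a\le x$. By \eqref{eq:curv} and \eqref{eq:absorb},
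\[
L(a,x)\ge c_d(s+\lambda)-C\omega-C\eta s/\log n .
\]
Comparing with \eqref{eq:outside}, we see that the chain has at most $L(a,x)-c_d\lambda+C\omega$ points up to and including $x$. In the same way it has at most $L(y,b)-c_d\lambda+C\omega$ points after $y$. It has at most $L(x,y)$ points in $(x,y]$. Superadditivity now gives \eqref{eq:claim}.

The remaining slab $mT'<\bar x\le N$ contributes at most $c_d(N-mT')+CT^\chi\log n$. Sum over the slabs and take expectations. By Cauchy--Schwarz the exceptional event contributes $O(1)$, so
\[
c_dN-\E L_n\ge m\big(D(T)-C\omega\big)-CT^\chi\log n .
\]
Finally, $m\ge cN/T\ge cT/\lambda$ gives $T^\chi\log n\le Cm\omega$. The lemma follows if $C_5$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Take $\eps>0$ small and $T$ as in Lemma \ref{lem:deficit}. Suppose first that $\alpha=2$, and choose $n$ with $N\le T\le N+1$. Since $\E L(0,t\one)$ is nondecreasing in $t$, we have $D(N)\ge D(T)-c_d$. Therefore
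\[
\E[u(\one)-u_n(\one)]=\frac{d\,D(N)}{c_dN}\ge cN^{\chi_d-1-\eps},
\]
and $\theta(2,\chi_d)=1-\chi_d$.

If $\alpha<2$, put $\chi=\chi_d+\eps$ and choose $n$ so that $\lambda^\chi$ is within a factor $2$ of $T^{\chi_d-2\eps}$. Then $D(T)/\omega\to\infty$, $T/\lambda\to\infty$ and $T\le\lambda^{1+O(\eps)}$. Since $\alpha<2$, we also have $\lambda\le N^{1-c}$ with $c$ independent of $\eps$. So Lemma \ref{lem:confine} applies for small $\eps$, and gives the lower bound
\[
cT^{\chi_d-1-\eps}\ge N^{-\theta(\alpha,\chi_d)-O(\eps)} .
\]

(b) Take $\chi=1/3$ and $T=C\lambda(\log n)^{12/\alpha}$ with $C$ large. By \eqref{eq:planar}, Lemma \ref{lem:confine} applies. It gives the lower bound $cT^{-2/3}\ge c'N^{-\alpha/(1+\alpha)}(\log n)^{-8/\alpha}$.

(c) After a dilation, $u_n(x)-u(x)=X(0,Nx)/N$. Superadditivity along a ray gives
\[
X(y/2,y)\le X(0,y)-X(0,y/2)\le2N\sup_{\Omega_0}|u_n-u|\qquad(y\in(0,N]^2).
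\]
Let $J=\lfloor N^{1/8}\rfloor$, and for $1\le j\le J$ let $y_j=N(1,\frac12+\frac j{2J})$ and $t_j=g(y_j/2)\in[N/3,N/2]$. Let $S_j$ be the $N^{3/4}$-neighborhood of the segment from $y_j/2$ to $y_j$. These sets are disjoint for large $n$. By \eqref{eq:detour} and Lemma \ref{lem:boxes}, with probability at least $1-n^{-1}$ every longest chain in $(y_j/2,y_j]$ lies in $S_j$. Indeed, leaving $S_j$ costs $cN^{1/2}$, while the errors are $O(N^{1/3}\log n)$.

By the Tracy--Widom limit there is $\pi>0$ with $\p(X(s)\ge s^{1/3})\ge\pi$ for all large $s$. Let $m=\lceil c\log n\rceil$, with $c$ so small that $\pi^m\ge N^{-1/16}$ for large $n$. Splitting the diagonal into $m$ equal parts gives
\[
\p\big(X(t_j)\ge m^{2/3}t_j^{1/3}\big)\ge\pi^m\ge N^{-1/16}.
\]
Consider the events that $S_j\cap(y_j/2,y_j]$ contains a chain of length at least $2t_j+m^{2/3}t_j^{1/3}$. They are independent, and each has probability at least $\frac12N^{-1/16}$. With probability tending to one, at least one of these $J$ events occurs. In that case
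\[
\sup_{\Omega_0}|u_n-u|\ge cN^{-2/3}m^{2/3}\ge c'n^{-1/3}(\log n)^{2/3}.\qedhere
\]
\end{proof}

\end{document}
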